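\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Sym{{\mathfrak S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Equivariant maps to spheres]{Equivariant maps to spheres: Sylow normalizers, mapping degrees, and configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real representation of a finite group $G$. We prove that every Hausdorff compactum with a free $G$-action maps equivariantly to the sphere $S(V)$ if and only if the normalizer of each Sylow subgroup $P$ preserves a connected component of $S(V)^P$. We also list all degrees of equivariant self-maps of $S(V)$. For the boundary of a simplex this completes a partial classification by Avvakumov and Kudrya.

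We then determine all $n$ and $d$ for which every $\Sym_n$-equivariant map from the space of $n$ distinct points in $\R^d$ to $\R^n$ meets the diagonal. This decides when an envy-free division of a convex body into convex pieces of equal volume is guaranteed. For example, for $2p$ players in $\R^3$, with $p$ an odd prime, it is guaranteed exactly when $p\equiv 5$ or $7\pmod 8$.
\end{abstract}

\maketitle

\section{Main results}

Many existence problems of discrete geometry reduce to showing that an equivariant test map from a space $X$ of candidate solutions to a representation $V$ has a zero. Equivalently, one has to rule out equivariant maps from $X$ to the unit sphere $S(V)$. The basic example is the symmetric group $\Sym_n$ acting on the orthogonal complement $W_n$ of the diagonal in $\R^n$.

Sometimes this approach fails for all free $X$ at once. Avvakumov and Kudrya \cite[Theorem 1.1]{AKu}, extending \cite{AKa}, proved that every Hausdorff compactum with a free $\Sym_n$-action maps equivariantly to $S(W_n)$, provided that $n$ is neither a prime power nor twice a prime power. Our first theorem finds all finite groups and representations with this property. We write $V^P$ for the subspace fixed by $P$ and $G_x$ for the stabilizer of $x$.

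\begin{thm}\label{thm:crit}
Let $V$ be an orthogonal representation of a finite group $G$ with $\dim V\ge2$. The following are equivalent:
\begin{enumerate}[label={(\alph*)}]
\item every Hausdorff compactum with a free $G$-action has an equivariant map to $S(V)$;
\item there is an equivariant map $S(V)\to S(V)$ of degree zero;
\item for every prime $p$ and Sylow $p$-subgroup $P\subseteq G$, either $\dim V^P\ge2$, or $\dim V^P=1$ and the normalizer $N_G(P)$ acts trivially on $V^P$.
\end{enumerate}
\end{thm}

The implication (b)$\Rightarrow$(a) is known, see \cite[Lemma 1.3]{AKu} and its proof in \cite{AKa}. The closest earlier result is due to Crabb \cite[Theorem 1.1(a)]{Cr}. He proved (a), and also (b), when all the spaces $V^P$ are nonzero and, if $\dim V$ is odd, have dimension at least $2$. The necessity of $V^P\ne0$ is also known, see \cite[Section 2]{Cr} and \cite{BG}. What we add is the exact condition when some $V^P$ is a line, and with it the implication (a)$\Rightarrow$(b).

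For $V=W_n$ condition (c) fails exactly when some Sylow subgroup of $\Sym_n$ is transitive or has just two orbits, of equal size. So Theorem \ref{thm:crit} contains the theorem of Avvakumov and Kudrya, which Crabb's general condition does not fully cover. It also contains the failure of that theorem for $n=2p^k$, conjectured in \cite{AKu} and proved in \cite[Proposition 3.4]{Cr}, and the result of Avvakumov, Karasev, and Skopenkov \cite{AKS} on $W_n\oplus W_n$.\footnote{Corollary 3.4 in the arXiv version of \cite{BG} asserts (a) for the reduced regular representation of any cyclic group whose order is not a prime power. The orders $2p^k$ have to be excluded there. For $k=1$ this already follows from Crabb's examples.} As a further example, (c) holds for the transitive subgroup $A_5\subset\Sym_6$ acting on $W_6$, although it fails for $\Sym_6$.

We obtain (b) from a list of all degrees. Call $x\in S(V)$ a \emph{pole} if $\dim V^{G_x}=1$. There are finitely many poles. Let $N$ be the greatest common divisor of the sizes of the orbits of all the other points of $S(V)$.

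\begin{thm}\label{thm:deg}
Let $\dim V\ge2$. An integer $\delta$ is the degree of an equivariant map $S(V)\to S(V)$ if and only if $\delta\equiv1-|A|\pmod N$ for some $G$-invariant, possibly empty, set $A$ of poles.
\end{thm}

Congruences for equivariant degrees are classical, and so is the description of equivariant maps by their degrees on all fixed subspheres \cite{tD,La}. Theorem \ref{thm:deg} is an explicit answer for the ordinary degree, with a direct proof. It lets us complete \cite[Theorem 1.4]{AKu}, which determines the degrees for $S(W_n)\cong\partial\Delta^{n-1}$ when $n$ is odd and gives partial information when $n$ is even.

\begin{thm}\label{thm:simplex}
Let $n\ge3$. An integer $\delta$ is the degree of an $\Sym_n$-equivariant map $\partial\Delta^{n-1}\to\partial\Delta^{n-1}$ if and only if the following hold for every prime $p$:
\begin{enumerate}[label={(\alph*)}]
\item if $n=p^k$, then $\delta\equiv1\pmod p$;
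\item if $n=2p^k$, then $\delta\equiv\pm1\pmod p$;
\item if $n=p^s+p^t$ with $0\le s<t$, then $\delta\equiv0$ or $\pm1\pmod p$.
\end{enumerate}
\end{thm}

When the conditions of Theorem \ref{thm:crit} fail, one still needs to know whether the particular space arising in an application maps to the sphere. For convex partitions this is the space $F(n,d)$ of ordered $n$-tuples of distinct points of $\R^d$. Here too we give the full answer.

\begin{thm}\label{thm:conf}
Let $n\ge2$ and $d\ge1$. There is no $\Sym_n$-equivariant map $F(n,d)\to S(W_n)$ in the following cases:
\begin{enumerate}[label={(\alph*)}]
\item $n$ is a prime power and $d\ge2$;
\item $n$ is twice a prime power and $d\ge4$;
\item $n=2p$ for a prime $p\equiv5$ or $7\pmod8$, and $d=3$.
\end{enumerate}
In all other cases such a map exists.
\end{thm}

Case (a) is due to Karasev, Hubard, and Aronov \cite{KHA} and to Blagojevi\'c and Ziegler \cite{BZ}. The latter paper also settles $d=2$ completely. The new cases are $n=2p^k$ with $p$ odd and $d\ge3$. For instance, in $\R^3$ the map exists for $n=6,18,22,50$ and does not exist for $n=10,14,26$.

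Our obstruction is the one used by Crabb \cite{Cr}: the top Pontryagin class of $W_n$ must be the square of a twisted Euler class. His existence theorem \cite[Theorem 1.1(b)]{Cr} covers free complexes of dimension at most $2n-5$, while $F(n,3)$ has homotopy dimension $2n-2$. We show that up to dimension $2n-2$ a suitable square root is also sufficient for the existence of a map, and then decide when $F(n,3)$ carries one.

Finally, \cite[Question 1.6]{AKu} asks for the least connectivity that rules out a map when $n=2p^k$. The answer follows from Crabb's arguments, and we record it in the Appendix.

\begin{prop}\label{prop:conn}
Let $n=2p^k$ with $p$ an odd prime and $k\ge1$. No $(2n-5)$-connected $\Sym_n$-space maps equivariantly to $S(W_n)$, but some free $(2n-6)$-connected compact polyhedron does.
\end{prop}

\section{Application to envy-free division}

We recall the problem posed in \cite[Section 2]{AKu}. A convex body $K\subset\R^d$ is to be cut into $n$ convex pieces of equal volume. In every such division each of $n$ players likes at least one piece, independently of how the pieces are labeled. The divisions in which player $i$ likes piece $j$ form a closed set. A \emph{solution} is a division together with a bijection that gives every player a piece they like. Whether solutions always exist for $n$ twice a prime power was left open in \cite{AKu}.

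\begin{thm}
Let $K\subset\R^d$ be a convex body and $n\ge2$. The problem has a solution for all preferences if and only if $(n,d)$ is in one of the cases (a), (b), (c) of Theorem \ref{thm:conf}. Otherwise there is an unsolvable instance with identical preferences.
\end{thm}

\begin{proof}
Both reductions are taken from \cite{AKu}, and the second goes back to Gale \cite{Ga}. If an equivariant map $F(n,d)\to S(W_n)$ exists, evaluate it on the centroids of the pieces and let everybody like the pieces with the largest coordinate. In every division some piece is then liked by nobody.

Suppose that no such map exists. By \cite{BZ}, $F(n,d)$ has an equivariant deformation retract $X$ which is a finite free complex of dimension $(d-1)(n-1)$. Power diagrams assign to each $x\in X$ a division into convex pieces of equal volume, continuously and equivariantly \cite{BZ,KHA}. Let $A_{ij}\subset X$ be the set where player $i$ likes piece $j$. For $\eta>0$ let $w_{ij}(x)$ be the numbers $\max(0,\eta-\operatorname{dist}(x,A_{ij}))$, rescaled so that $\sum_jw_{ij}=1$ for each $i$. The equivariant map $x\mapsto(\sum_iw_{ij}(x))_j$ meets the diagonal. At such a point the matrix $(w_{ij})$ is doubly stochastic, so $w_{i\sigma(i)}>0$ for some permutation $\sigma$ and all $i$. Letting $\eta\to0$ and using compactness, we get a solution.
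\end{proof}

\section{Proof of Theorems \ref{thm:deg} and \ref{thm:simplex}}

Write $S=S(V)$. The following way of changing the degree comes from \cite{AKa,AKS}.

\begin{lem}\label{lem:move}
Let $f:S\to S$ be an equivariant map which coincides near a point $y$ with a $G_y$-equivariant orthogonal map $L$. Then there is an equivariant map of degree $\deg f-\det L\cdot|Gy|$ which sends $y$ to $-f(y)$ and equals $f$ outside an arbitrarily small neighborhood of $Gy$.
\end{lem}

\begin{proof}
Take a small round ball $U$ centered at $y$ on which $f=L$ and which is disjoint from $gU$ for $g\notin G_y$. Let $\rho:U\to[0,1]$ be a radial function with compact support that equals $1$ near $y$. Put
\[
f_t(z)=L(z-2t\rho(z)y),\qquad z\in U,\ t\in[0,1].
\]
Extend this to $GU$ by equivariance and to the rest of $S$ by $f$. The zeros of the resulting homotopy $S\times[0,1]\to V$ form the set $Gy\times\{1/2\}$. Regard $S\times[0,1]$ as a spherical shell in $V$, with $t$ increasing outwards. Then each zero has local degree $-\det L$, so $f_1/|f_1|$ is the required map.
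\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:deg}]
Start with the identity and apply Lemma \ref{lem:move} with $L=\mathrm{id}$ once for each orbit in $A$. This gives a map $f_A$ of degree $1-|A|$ which sends the poles in $A$ to their antipodes and fixes the other poles.

It remains to show that the degree of any equivariant map $f$ can be changed by $\pm|Gy|$, with either sign, whenever $y$ is not a pole. Put $H=G_y$. Let $L$ be the identity or the reflection in $y^\perp$; both commute with $H$. A small closed ball around $y$ contracts $H$-equivariantly to $y$, and $S^H$ is path connected. Hence the restrictions of $f$ and $L$ to this ball are $H$-homotopic. By equivariant homotopy extension we may assume that they are equal, and Lemma \ref{lem:move} applies.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:deg}]
An equivariant map $f$ sends each pole $x$ to $\pm x$, and the sign does not change under equivariant homotopy. So $f$ agrees on the poles with some $f_A$. Give $S$ the structure of a $G$-CW complex and make both maps cellular. The stabilizer is constant along each open cell. Therefore the poles are vertices, and the orbit of every other cell has size divisible by $N$.

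The Hopf trace formula expresses $1+(-1)^{\dim S}\deg f$ as a sum over the cells, in which cells of the same orbit contribute equally. The poles contribute the same for $f$ and for $f_A$. Thus $\deg f\equiv\deg f_A\pmod N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
The poles of $S(W_n)$ are the points whose coordinates take exactly two values. They form $n-1$ orbits, of sizes $\binom nj$. By Theorem \ref{thm:deg}, the degrees are the integers
\begin{equation}\label{eq:degrees}
\delta\equiv1-\sum_{j=1}^{n-1}\varepsilon_j\binom nj\pmod N,\qquad \varepsilon_j\in\{0,1\},
\end{equation}
where $N$ is the greatest common divisor of the multinomial coefficients $\binom n{a_1,\dots,a_r}$ with $r\ge3$ positive parts.

Let $s_p$ denote the sum of digits in base $p$. By Legendre's formula, the exponent of $p$ in such a coefficient is $(\sum_i s_p(a_i)-s_p(n))/(p-1)$. This determines the $p$-part $N_p$ of $N$.
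\begin{itemize}
\item If $s_p(n)\ge3$, split $n$ into $s_p(n)$ powers of $p$ to see that $N_p=1$.
\item If $s_p(n)=2$, or if $s_p(n)=1$ and $p$ is odd, the exponent is always positive. It equals $1$ if we write $n$ as a sum of $s_p(n)$ powers of $p$ and cut a largest one into $p$ equal parts. So $N_p=p$.
\item If $n=2^k$ and $p=2$, the exponent is at least $2$, with equality for the parts $n/2,n/4,n/4$. So $N_2=4$.
\end{itemize}

Let $J_p$ be the set of $j\in\{1,\dots,n-1\}$ with $N_p\nmid\binom nj$. For $N_p>1$ the theorems of Lucas and Kummer give the following table.
\[
\begin{array}{l|c|c|c}
 & J_p & \binom nj\bmod N_p\text{ for }j\in J_p & \text{values of \eqref{eq:degrees} mod }N_p\\ \hline
n=p^k,\ p\text{ odd} & \emptyset & & 1\\
n=2p^k,\ p\text{ odd} & \{p^k\} & 2 & \pm1\\
n=p^s+p^t,\ s<t & \{p^s,p^t\} & 1 & 0,\pm1\\
n=2^k,\ p=2 & \{n/2\} & 2 & \pm1
\end{array}
\]
If $j\in J_p$, then $j$ and $n-j$ are both powers of $p$. Since $n\ge3$, the sets $J_p$ are disjoint. So the residues for different primes can be chosen independently, and the Chinese remainder theorem finishes the proof.
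\end{proof}

\section{Proof of Theorem \ref{thm:crit}}

As noted above, (b)$\Rightarrow$(a) is \cite[Lemma 1.3]{AKu}.

\begin{proof}[Proof of (c)$\Rightarrow$(b)]
The orbits of the poles $x$ with $-x\notin Gx$ come in pairs $Gx$, $-Gx$. Choose one orbit from each pair and let $A$ be their union. By Theorem \ref{thm:deg}, it suffices to prove that $|A|\equiv1\pmod{p^a}$ for every prime power $p^a>1$ dividing $N$.

Let $P$ be a Sylow $p$-subgroup. The orbit of a point of $S^P$ has size prime to $p$, so $S^P$ consists of poles and is finite. By (c), $S^P=\{x,-x\}$ and $N_G(P)$ fixes $x$. Suppose that $gx=-x$ for some $g\in G$. Then $P$ and $gPg^{-1}$ are Sylow subgroups of $G_x$, so $hg\in N_G(P)$ for some $h\in G_x$. But $hgx=-x$, a contradiction. Hence $A$ contains exactly one of $x$ and $-x$.

Now let $y\ne\pm x$ be any point of $S$. Its stabilizer $P_y$ in $P$ fixes the plane spanned by $x$ and $y$, and hence fixes a point $z\in S$ that is not a pole. So $N$ divides $[G:G_z]$, which divides $[G:P_y]$. It follows that $p^a$ divides $[P:P_y]=|Py|$. Splitting $A$ into $P$-orbits, we get $|A|\equiv1\pmod{p^a}$.
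\end{proof}

For the last implication we use the generalized Sullivan conjecture, a theorem of Carlsson \cite{Ca} and Lannes \cite{Lan}: \emph{if $P$ is a finite $p$-group, $Y$ is a finite $P$-CW complex, and $E$ is a free contractible $P$-CW complex, then the natural map
\begin{equation}\label{eq:sul}
(Y^P)^\wedge_p\to\operatorname{Map}_P(E,Y^\wedge_p)
\end{equation}
is a weak equivalence.} Here $(\cdot)^\wedge_p$ is the Bousfield--Kan completion \cite{BK}, which is functorial and preserves the set of components.

\begin{proof}[Proof of (a)$\Rightarrow$(c)]
Let $E$ be a free contractible $G$-CW complex with finite skeleta $E^j$. We first construct an equivariant map $E\to S$. Let $T_j$ be the set of equivariant homotopy classes of those maps $E^j\to S$ which extend to $E^{j+1}$. By (a), it is nonempty.

We claim that $T_j$ is finite. The set $T_0$ is a point because $S$ is connected. For $j\ge1$, represent the elements of a fiber of the restriction $T_j\to T_{j-1}$ by maps which agree on $E^{j-1}$. Their difference cochains with a fixed one of them are cocycles, since all the maps extend to $E^{j+1}$. Maps with cohomologous cocycles are homotopic on $E^j$. So the fiber has at most $|H^j(G;\pi_j(S))|$ elements. This group is finite, being finitely generated and annihilated by $|G|$. The claim follows by induction.

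An inverse limit of nonempty finite sets is nonempty. By homotopy extension, an element of $\varprojlim T_j$ gives an equivariant map $E\to S$.

This map defines a point of $\operatorname{Map}_P(E,S^\wedge_p)$ fixed by $N_G(P)$. For $Y=S$ the map \eqref{eq:sul} is $N_G(P)$-equivariant. Hence $S^P$ has a component preserved by $N_G(P)$, which is condition (c).
\end{proof}

\section{Proof of Theorem \ref{thm:conf}}\label{sec:conf}

For $d=1$ the map exists because $F(n,1)$ retracts equivariantly to a free orbit. The case $d=2$, the case of a prime power, and the case where $n$ is neither a prime power nor twice one are covered by \cite{BZ,KHA,AKu}. So from now on
\[
q=p^k,\quad n=2q,\quad m=n-2,\quad G=\Sym_n,\quad W=W_n,\quad S=S(W)\cong S^m,
\]
where $p$ is an odd prime and $k\ge1$. Note that $m$ is even and $m\ge4$.

We write $H^*_G$ for Borel cohomology and $\Z_{(p)}$ for the integers localized at $p$. The superscript $\pm$ marks coefficients twisted by the sign of a permutation. The product of two twisted classes is untwisted. Let $\wp\in H^{2m}(BG;\Z)$ be the Pontryagin class $p_{m/2}(W)$; we use the same letter for its pullbacks. Let $\epsilon\in H^m_G(S;\Z^\pm)$ be the Euler class of the tangent bundle $TS$. Since $TS\oplus\R\cong S\times W$, we have
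\begin{equation}\label{eq:square}
\epsilon^2=\wp\quad\text{in }H^{2m}_G(S;\Z_{(p)}).
\end{equation}
Thus, as in \cite{Cr}, an equivariant map $X\to S$ yields a twisted square root of $\wp$ on $X$. We first prove a partial converse.

For a representation $U$ of a finite group $K$, let $S^U=U\cup\{\infty\}$ be based at $\infty$, and let $Q=\Omega^\infty\Sigma^\infty$. For a free $K$-complex $X$ put
\[
\pi^U_K(X)=[X,QS^U]_K,\qquad \pi^{U-1}_K(X)=[X,\Omega QS^U]_K.
\]
These are twisted stable cohomotopy groups of $X/K$. They have products and transfers. Both commute with the Hurewicz homomorphism $h$ to cohomology twisted by the orientation of $U$. The constant map to $0\in S^U$ is the stable Euler class $\gamma(U)$, and $h(\gamma(U))$ is the Euler class $e(U)$. Both classes vanish if $U^K\ne0$.

Let $R$ be the $G$-space of paths in $QS^W$ from $0$ to $\infty$. Sending a unit vector to its ray embeds $S$ in $R$ equivariantly. If we forget the action, this is the standard map $S^m\to QS^m$, which is $(2m-1)$-connected. So $\epsilon$ extends uniquely to a class $\epsilon\in H^m_G(R;\Z^\pm)$.

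\begin{lem}\label{lem:obstr}
Let $X$ be a finite free $G$-complex.
\begin{enumerate}[label={(\alph*)}]
\item There is an equivariant map $\phi:X\to R$.
\item For any such $\phi$ and any $t\in\pi^{W-1}_G(X)$ there is an equivariant map $\phi':X\to R$ with $\phi'^*\epsilon=\phi^*\epsilon+2h(t)$.
\item If $\dim X\le2m+2$ and $(\phi^*\epsilon)^2=\wp$ in $H^{2m}_G(X;\Z_{(p)})$ for some such $\phi$, then there is an equivariant map $X\to S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We must show that $\gamma(W)=0$ in $\pi^W_G(X)$. This is the usual transfer argument, see \cite{Oz,Cr}. As $n$ is not a prime power, there are integers $c_j$ with $\sum_{j=1}^{n-1}c_j\binom nj=1$. Put $G_j=\Sym_j\times\Sym_{n-j}$. The stable operation $\sum c_j\tr_{G_j}^G\res_{G_j}^G$ is the identity on a free orbit, so it is an automorphism on every finite free complex. It annihilates $\gamma(W)$ because $W^{G_j}\ne0$.

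(b) Concatenation of paths is an equivariant map $\mu:\Omega QS^W\times R\to R$. The space $\Omega QS^W\simeq QS^m$ is $(m-1)$-connected and has a fixed base point. Hence $\mu^*\epsilon-1\times\epsilon$ is a multiple of $\iota\times1$, where $\iota$ is its twisted fundamental class. Forgetting the action, we see that the multiple is $\pm\chi(S^m)=\pm2$. Since $h(t)=t^*\iota$, we can take $\phi'=\mu(\pm t,\phi)$.

(c) The proof has three steps.

\emph{Relative homotopy groups.} The space $QS^m$ splits stably into the extended powers $D_jS^m$, $j\ge1$ \cite{Sn}. Here $D_1S^m=S^m$, and $D_jS^m$ is $(jm-1)$-connected. The space $D_2S^m$ is the Thom space of an orientable bundle of rank $2m$ over $\R P^\infty$. So in degrees below $3m$ the homology $H_*(R,S;\Z_{(p)})$ is a single $\Z_{(p)}$ in degree $2m$. By the Blakers--Massey theorem,
\[
\pi_i(R,S)_{(p)}\cong\pi_i(R/S)_{(p)}\cong\pi_i(S^{2m})_{(p)}\qquad\text{for }i\le3m-2.
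\]
We have $2m+2\le3m-2$, and the first two stable stems have order $2$. Therefore the only nonzero group $\pi_i(R,S)_{(p)}$ with $i\le2m+2$ is $\pi_{2m}(R,S)_{(p)}\cong\Z_{(p)}$.

\emph{The obstruction.} By \eqref{eq:square}, the class $\epsilon^2-\wp$ on $R$ comes from a class
\[
\theta\in H^{2m}_G(R,S;\Z_{(p)})=\operatorname{Hom}_G(\pi_{2m}(R,S),\Z_{(p)}).
\]
If we forget the action, $\epsilon^2-\wp$ becomes $4\iota^2$. It takes the value $8$, a unit of $\Z_{(p)}$, on the Pontryagin square of the generator of $H_m(QS^m)$. So $\theta$ identifies $\pi_{2m}(R,S)_{(p)}$ with the trivial $G$-module $\Z_{(p)}$, and under this identification $\theta$ is the fundamental class of the pair.

Apply a functorial $p$-localization \cite{BK} to $S\to R$. The primary obstruction to deforming $X\to R\to R_{(p)}$ equivariantly into $S_{(p)}$ is the pullback of the fundamental class, that is, $(\phi^*\epsilon)^2-\wp=0$. The other obstruction groups vanish by the first step. We obtain an equivariant map $X\to S_{(p)}$.

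\emph{Removing the localization.} Let $M_i$ be the product of all primes up to $n+i$ other than $p$. By Theorem \ref{thm:simplex}, there are equivariant maps $f_i:S\to S$ of degree $M_i^{p-1}$. The mapping telescope $T$ of $f_1,f_2,\dots$ is simply connected and has $p$-local reduced homology. Hence the equivariant map $T\to T_{(p)}$ is an ordinary weak equivalence. As $X$ is free, the composition $X\to S_{(p)}\to T_{(p)}$ lifts to $T$ up to equivariant homotopy. By compactness the lift lands in a finite part of the telescope, which retracts equivariantly to a copy of $S$.
\end{proof}

We now turn to configurations. Write $F_r=F(r,3)$. This space is equivariantly homotopy equivalent to a finite free complex of dimension $2r-2$ \cite{BZ}. In particular, Lemma \ref{lem:obstr}(c) applies to $F_n$.

Put $e=e(W_q)$, and let $\tau\in H^{2q-2}_{\Sym_q}(F_q;\F_p)$ be the Euler class of $\CC\otimes W_q$ with its complex orientation. Write $\R^3=\CC\times\R$ and call the second factor vertical. The horizontal coordinates give a section of $\CC\otimes W_q$. So $\tau$ is dual to the locus of configurations lying on a vertical line, which is a single open cell in $F_q/\Sym_q$. We have
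\begin{equation}\label{eq:tau}
e^2=(-1)^{(q-1)/2}\,\tau\ne0.
\end{equation}
The sign compares the orientations of $W_q\oplus W_q$ and $\CC\otimes W_q$. The nonvanishing modulo $p$ is the main computation of \cite[Section 4]{BZ}, see also \cite{KHA}.

Let $\Gamma=\Sym_q\times\Sym_q\subset G$. Placing two configurations in two disjoint balls gives a $\Gamma$-map $\kappa:F_q\times F_q\to F_n$. Since $W\cong\R\oplus W_q\oplus W_q$ over $\Gamma$, we get
\begin{equation}\label{eq:wp}
\kappa^*\wp=e^2\times e^2\ne0\pmod p.
\end{equation}

\begin{lem}\label{lem:cohen}
\begin{enumerate}[label={(\alph*)}]
\item The groups $H^{2m}_G(F_n;\Z_{(p)})$ and $H^{2m}_G(F_n;\F_p)$ have order $p$ and are generated by $\wp$.
\item The restriction $H^m_G(F(n,4);\F_p^\pm)\to H^m_G(F_n;\F_p^\pm)$ is zero.
\item If $k=1$, then $H^m_G(F_n;\F_p^\pm)$ is one-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
We use F.~Cohen's computation of the homology of free algebras over the little cubes operads \cite[Part III, Sections 1--3]{CLM}. Say that homology classes of $F_r/\Sym_r$ have \emph{weight} $r$. For the free algebras over the little $3$-cubes on $S^0$ and on $S^1$, his result gives the following.
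\begin{enumerate}[label={(\roman*)}]
\item The algebra $\bigoplus_rH_*(F_r/\Sym_r;\F_p)$ is free graded commutative. The number $2\cdot\text{weight}-\text{degree}$ equals $2$ for generators $y_j$ of weight $p^j$, $j\ge0$. It equals $3$ for their Bocksteins $\beta y_j$, $j\ge1$, and is at least $2p+1$ for all other generators.
\item The algebra $\bigoplus_rH_*(F_r/\Sym_r;\F_p^\pm)$, graded by degree plus weight, is free graded commutative. Its generators are:
\begin{itemize}
\item classes $z_j$ of weight $p^j$ and degree $p^j-1$, for $j\ge0$;
\item their Bocksteins $\beta z_j$, for $j\ge1$;
\item the Browder bracket $w=[z_0,z_0]$, of weight $2$ and degree $2$;
\item classes of degree at least $4p-3$ obtained from $w$ by Dyer--Lashof operations and Bocksteins.
\end{itemize}
The inclusion $\R^3\subset\R^4$ respects products and these operations, and sends $w$ to zero.
\end{enumerate}

(a) By (i), a monomial of weight $n$ and degree $2n-4$ has the form $y_iy_j$ with $p^i+p^j=n$. So it is $y_k^2$. Together with \eqref{eq:wp} this proves the statement for $\F_p$. The reduction of $H^{2m}_G(F_n;\Z_{(p)})$ modulo $p$ embeds in $H^{2m}_G(F_n;\F_p)$, so by Nakayama's lemma $\wp$ generates the former group too.

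It remains to check that $p\wp=0$. The class $e$ vanishes on each subgroup $\Sym_j\times\Sym_{q-j}$, $0<j<q$. The greatest common divisor of their indices is $p$, so $pe=0$. Hence $p\wp$ vanishes on $B\Gamma$, and the index of $\Gamma$ in $G$ is prime to $p$.

(b) By (ii), only monomials in the $z_j$ and $\beta z_j$ can have a nonzero image in the homology of $F(n,4)/G$. Note that $z_j^2=0$. If the weight of such a monomial exceeds its degree by $2$, it is $\beta z_j$ or $z_iz_j$ with $i<j$. None of these has weight $2p^k$. So the map on $H_m$ is zero, and so is its dual.

(c) The only monomial of weight $2p$ and degree $2p-2$ is $z_0z_1w^{(p-1)/2}$.
\end{proof}

Next we construct stable cohomotopy classes whose squares can be computed. In the two lemmas below all cohomology classes are reduced modulo $p$.

\begin{lem}\label{lem:classes}
For $a\in\{1,p,\dots,p^{k-1}\}$ there are classes in $\pi^{W_q}_{\Sym_q}(F_q)$ whose Hurewicz images $u_a$ satisfy
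\[
eu_a=0,\qquad u_au_{a'}=0\ \text{ for }a\ne a',\qquad u_a^2=c_ae^2\ \text{ with }c_a\in\F_p\setminus\{0\}.
\]
Moreover, $c_1=(-1)^{(q-1)/2}$.
\end{lem}

\begin{proof}
\emph{Construction.} A \emph{pattern} of size $a$ is an $a$-element set $A\subset\{1,\dots,q\}$ together with a partition $M$ of its complement into ordered pairs, called \emph{arrows}. The patterns of size $a$ form one $\Sym_q$-orbit. Over the stabilizer $H=\Sym_A\times\Sym_M$ of a pattern we have
\[
W_q\cong W_A\oplus(\R^2)^M.
\]
Here $W_A$ is the standard representation of $\Sym_A$, and the isomorphism subtracts from all coordinates their mean over $A$. Thus an ordering of $A$ orients $W_q$ in the same way as the ordering of $\{1,\dots,q\}$ which lists $A$ and then the arrows one by one.

Identify the sphere of directions in $\R^3$ with $\R^2\cup\{\infty\}$ by stereographic projection, with the upward direction at $0$. The directions of the vectors $x_j-x_i$ for $(i,j)\in M$ define an $H$-map $F_q\to S^{(\R^2)^M}$. Its Hurewicz image $\omega_M$ is dual to the submanifold on which all these vectors point up, cooriented by their horizontal components. Multiply the class of this map by $\gamma(W_A)$ and transfer the product to $\Sym_q$. The result has Hurewicz image
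\[
u_a=\tr_H^{\Sym_q}\bigl(e(W_A)\,\omega_M\bigr).
\]
As $H$ is intransitive, $e$ restricts to zero on it. So $eu_a=0$ by the projection formula.

\emph{Vanishing terms.} By the double coset formula, $u_au_{a'}$ is a sum over the orbits of pairs of patterns $(A,M)$, $(A',M')$ of sizes $a$, $a'$. The term of a pair with common stabilizer $K$ is
\begin{equation}\label{eq:term}
\tr_K^{\Sym_q}\bigl(e(W_A)\,e(W_{A'})\,\omega_M\,\omega_{M'}\bigr),
\end{equation}
where the orientations are matched through $W_q$ as above. The graph with edge set $M\sqcup M'$ consists of cycles and paths. We count a double edge as a cycle and a vertex of $A\cap A'$ as a path.

Suppose that the set $I$ of vertices lying on cycles is nonempty. It is $K$-invariant, and its complement contains $A$. The class inside the transfer is pulled back from $F_{|I|}\times F_{q-|I|}$, a free $K$-space of homotopy dimension at most $2q-4$. The class has degree $2q-2$, so it is zero.

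The term also vanishes unless $K$ is transitive on both $A$ and $A'$, since otherwise one of the Euler classes is zero. So assume that it is transitive on both and that there are no cycles. If a path joined two distinct vertices of $A$, then by transitivity the paths would split $A$ into pairs. This is impossible since $a$ is odd. The same holds for $A'$. Hence every path joins $A$ to $A'$, and $a=a'$. This proves that $u_au_{a'}=0$ for $a\ne a'$.

\emph{Remaining terms.} Now $K$ permutes the $a$ paths transitively. So each path has $\ell=q/a>1$ vertices, and all of them carry the same sequence of arrow directions when read from $A$ to $A'$. There are $2^{\ell-1}$ such orbits of pairs, each with $K\cong\Sym_a$.

All these orbits contribute equally. Indeed, reverse the arrow at a given position in all the paths. The corresponding ordering of $\{1,\dots,q\}$ changes by $a$ transpositions. The $K$-equivariant class $\omega_M\omega_{M'}$ is also multiplied by $(-1)^a$, because the antipodal map of $S^2$ has degree $-1$. The two signs cancel.

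So let all the arrows point from $A$ towards $A'$. Up to sign, $e(W_A)e(W_{A'})$ is the Euler class of $\CC\otimes W_A$. It is dual to the locus where the points indexed by $A$ lie on a vertical line. This locus and the submanifolds defining $\omega_M$ and $\omega_{M'}$ meet transversally. Their intersection consists of the configurations on one vertical line in which every path goes up. It has the complex coorientation, since the horizontal equations together form a system of complex linear coordinates on $\CC\otimes W_q$. Its quotient by $K$ has
\[
\nu=\frac{q!}{(\ell!)^a\,a!}
\]
components, each projecting homeomorphically onto the cell dual to $\tau$. Thus $u_a^2=\pm2^{\ell-1}\nu\tau$. By Legendre's formula $p\nmid\nu$, and \eqref{eq:tau} gives $c_a\ne0$.

For $a=1$ we need the sign. Here $\nu=1$ and there are no Euler class factors. Take the path $1\to2\to\dots\to q$ with $A=\{1\}$ and $A'=\{q\}$. The two patterns give the orderings $(1,2,\dots,q)$ and $(q,1,\dots,q-1)$. They differ by a $q$-cycle, which is even. Hence $u_1^2=2^{q-1}\tau=\tau$, and \eqref{eq:tau} gives the value of $c_1$.
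\end{proof}

\begin{lem}\label{lem:root}
For any integers $\lambda_a$ there is $t\in\pi^{W-1}_G(F_n)$ with $h(t)^2=2\bigl(\sum_ac_a\lambda_a^2\bigr)\wp$.
\end{lem}

\begin{proof}
Put $u=\sum\lambda_au_a$ and $c=\sum c_a\lambda_a^2$. Then $eu=0$, $u^2=ce^2$, and $u=h(\tilde u)$ for a stable cohomotopy class $\tilde u$. Pull back $\gamma(W_q)\times\tilde u$ along the forgetful map $F_n\to F_q\times F_q$. This gives an element of $\pi^{W_q\oplus W_q}_\Gamma(F_n)=\pi^{W-1}_\Gamma(F_n)$. Let $t$ be its transfer to $G$.

By the double coset formula, the restriction of $h(t)$ to $\Gamma$ is a sum over the $\Gamma$-orbits of $q$-element sets $I\subset\{1,\dots,n\}$. The term of $I$ is the transfer of a multiple of $e(W_I)$ from the stabilizer of $I$ in $\Gamma$. If $I$ meets both halves of $\{1,\dots,n\}$, this stabilizer is intransitive on $I$ and the term vanishes. Only the two halves remain. The composition of $\kappa$ with the forgetful map is $\Gamma$-homotopic to the identity, so
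\[
\kappa^*h(t)=e\times u\pm u\times e.
\]
The classes $e$ and $u$ have even degree and $eu=0$. Therefore
\[
\kappa^*h(t)^2=e^2\times u^2+u^2\times e^2=2c\,\kappa^*\wp.
\]
By \eqref{eq:wp} and Lemma \ref{lem:cohen}(a), $\kappa^*$ is injective on $H^{2m}_G(F_n;\F_p)$.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{thm:conf} for $n=2p^k$ and $d\ge4$]
An equivariant map $F(n,d)\to S$ restricts to an equivariant map $f:F(n,4)\to S$. By Lemma \ref{lem:cohen}(b), $f^*\epsilon$ vanishes modulo $p$ on $F_n$. But its square there is $\wp\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf} for $n=2p^k$ and $d=3$]
By Lemma \ref{lem:obstr}(a), there is an equivariant map $F(n,4)\to R$. Its restriction $\phi$ to $F_n$ satisfies $\phi^*\epsilon\equiv0\pmod p$ by Lemma \ref{lem:cohen}(b). Modify $\phi$ as in Lemma \ref{lem:obstr}(b), using the class $t$ of Lemma \ref{lem:root}. We get
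\[
(\phi'^*\epsilon)^2=8\Bigl(\sum_ac_a\lambda_a^2\Bigr)\wp
\]
modulo $p$. By Lemma \ref{lem:cohen}(a), the same holds with coefficients in $\Z_{(p)}$. So Lemma \ref{lem:obstr}(c) gives an equivariant map $F_n\to S$ whenever the equation
\begin{equation}\label{eq:quadr}
8\sum_ac_a\lambda_a^2=1
\end{equation}
has a solution in $\F_p$.

If $k\ge2$, the left-hand side is a nondegenerate quadratic form in at least two variables. Such a form represents every nonzero element of $\F_p$, so the map exists.

If $k=1$, equation \eqref{eq:quadr} is solvable exactly when $2c_1=2(-1)^{(p-1)/2}$ is a square modulo $p$. This condition is also necessary for a map $f:F_n\to S$ to exist. Indeed, Lemma \ref{lem:root} gives $b\in H^m_G(F_n;\F_p^\pm)$ with $b^2=2c_1\wp\ne0$. By Lemma \ref{lem:cohen}(c), $f^*\epsilon=\lambda b$ modulo $p$ for some $\lambda$, and then \eqref{eq:square} gives $2c_1\lambda^2=1$.

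Finally, for $p\equiv1\pmod4$ the number $2$ is a square exactly when $p\equiv1\pmod8$. For $p\equiv3\pmod4$ the number $-2$ is a square exactly when $p\equiv3\pmod8$. So for $k=1$ the map fails to exist exactly when $p\equiv5$ or $7\pmod8$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop:conn}}

We keep the notation of Section \ref{sec:conf}. The join of $2n-4$ copies of $G$ is free, $(2n-6)$-connected, and has dimension $2m-1$. It maps to $S$ by \cite[Theorem 1.1(b)]{Cr}, or by Lemma \ref{lem:obstr}.

For the other assertion we follow the proof of \cite[Proposition 3.4]{Cr}. Embed $K=\Z/2\times(\Z/p)^k$ in $G$ by its regular action. Its central involution is an odd permutation, so $H^*(BK;\F_p^\pm)=0$. The restriction of $\wp$ to $(\Z/p)^k$ is $e(W_q)^4$. This is a product of nonzero linear forms in the polynomial part of the cohomology ring, so it is nonzero modulo $p$.

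Let $Y$ be the $2m$-skeleton of $EK$. Then $H^m_K(Y;\F_p^\pm)=0$, while $\wp\ne0$ in $H^{2m}_K(Y;\F_p)$. By \eqref{eq:square}, there is no $K$-map $Y\to S$. On the other hand, $Y$ has a $K$-map to every $(2m-1)$-connected $G$-space, and $2m-1=2n-5$.\qed

\begin{thebibliography}{99}

\bibitem{AKa} S.~Avvakumov and R.~Karasev. Envy-free division using mapping degree. \emph{Mathematika}, 67(1):36--53, 2021. arXiv:1907.11183.

\bibitem{AKS} S.~Avvakumov, R.~Karasev, and A.~Skopenkov. Stronger counterexamples to the topological Tverberg conjecture. arXiv:1908.08731.

\bibitem{AKu} S.~Avvakumov and S.~Kudrya. Vanishing of all equivariant obstructions and the mapping degree. arXiv:1910.12628.

\bibitem{BG} S.~Basu and S.~Ghosh. Equivariant maps related to the topological Tverberg conjecture. arXiv:1510.01470.

\bibitem{BZ} P.~V.~M. Blagojevi\'c and G.~M. Ziegler. Convex equipartitions via equivariant obstruction theory. \emph{Israel J. Math.}, 200(1):49--77, 2014.

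\bibitem{BK} A.~K. Bousfield and D.~M. Kan. \emph{Homotopy Limits, Completions and Localizations}. Lecture Notes in Math. 304. Springer, 1972.

\bibitem{Ca} G.~Carlsson. Equivariant stable homotopy and Sullivan's conjecture. \emph{Invent. Math.}, 103:497--525, 1991.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada, and J.~P. May. \emph{The Homology of Iterated Loop Spaces}. Lecture Notes in Math. 533. Springer, 1976.

\bibitem{Cr} M.~C. Crabb. Multivalued sections and self-maps of sphere bundles. arXiv:2208.09637, revised May 2024.

\bibitem{tD} T.~tom Dieck. \emph{Transformation Groups}. De Gruyter, 1987.

\bibitem{Ga} D.~Gale. Equilibrium in a discrete exchange economy with money. \emph{Internat. J. Game Theory}, 13(1):61--64, 1984.

\bibitem{KHA} R.~Karasev, A.~Hubard, and B.~Aronov. Convex equipartitions: the spicy chicken theorem. \emph{Geom. Dedicata}, 170(1):263--279, 2014.

\bibitem{La} E.~Laitinen. Unstable homotopy theory of homotopy representations. In \emph{Transformation Groups, Pozna\'n 1985}, Lecture Notes in Math. 1217. Springer, 1986.

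\bibitem{Lan} J.~Lannes. Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire. \emph{Publ. Math. IH\'ES}, 75:135--244, 1992.

\bibitem{Oz} M.~\"Ozaydin. Equivariant maps for the symmetric group. Preprint, University of Wisconsin--Madison, 1987.

\bibitem{Sn} V.~P. Snaith. A stable decomposition of $\Omega^nS^nX$. \emph{J. London Math. Soc. (2)}, 7:577--583, 1974.

\end{thebibliography}

\end{document}
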